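\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\poly}{poly}
\newcommand{\AC}{\mathsf{AC}}

\title{On Identifying Groups without Abelian Normal Subgroups in Parallel:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Grochow, Johnson, and Levet (2025) that isomorphism of groups without Abelian normal subgroups (Fitting-free groups), given by their multiplication tables, is decidable in uniform $\AC^3$. The algorithm is a dynamic program along a chain of centralizers. It calls no external permutation group algorithm, and the only deep fact it uses is that finite simple groups are $2$-generated. The resulting circuits have depth $O(\log n \cdot (\log\log n)^2)$, so the problem is in fact in $\AC^2$.
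\end{abstract}

\section{Introduction}

Given the multiplication (Cayley) tables of two groups of order $n$, the \textsc{Group Isomorphism} problem asks whether the groups are isomorphic. Trying every image of a generating set takes time $n^{\log n+O(1)}$ \cite{Miller}, and much effort has gone into faster tests for special classes of groups.

A finite group is \emph{Fitting-free} if it has no non-trivial Abelian normal subgroup. The quotient of any finite group by its solvable radical is Fitting-free, so this class is a basic case of the general problem. Babai, Codenotti, Grochow, and Qiao \cite{BCGQ} tested isomorphism of Fitting-free groups in time $n^{O(\log\log n)}$, and Babai, Codenotti, and Qiao \cite{BCQ} reached polynomial time. Grochow, Johnson, and Levet \cite[Theorem~1.1]{GJL} then placed the problem in uniform $\AC^3$.

Their proof parallelizes the algorithm of \cite{BCQ, Codenotti} piece by piece. It lists permutational isomorphisms of transitive groups, using structure trees and Cameron's results on primitive groups \cite{Cameron}, and reduces the general case to \textsc{Twisted Code Equivalence}. That problem is solved with Luks's \textsc{Coset Intersection} algorithm \cite{Luks}, which in turn runs on the $\mathsf{NC}$ permutation group library of Babai, Luks, and Seress \cite{BLS}.

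\medskip\noindent\textbf{Main Results.} We give a direct proof that needs none of these components. It also improves on the depth $O(\log^2 n\cdot\poly(\log\log n))$ of \cite[Theorem~7.1]{GJL}.

\begin{theorem}[cf.\ {\cite[Theorem~1.1]{GJL}}]\label{thm:main}
There are uniform $\AC$ circuits of size $\poly(n)$ and depth $O(\log n\cdot(\log\log n)^2)$ that take the multiplication tables of groups $G$ and $H$ of order $n$, test whether both are Fitting-free, and in that case test whether $G\cong H$. In particular, this problem is in uniform $\AC^2\subseteq\AC^3$.
\end{theorem}

The hardness and definability results of \cite{GJL} are separate from this theorem, and we do not revisit them.

\medskip\noindent\textbf{Methods.} As in \cite{CH, BCGQ}, we embed $G$ and $H$ in the automorphism group of their common socle $N=T_1\times\cdots\times T_k$ and look for $\varphi\in\Aut(N)$ with $G^\varphi=H$. There may be $n^{\Theta(\log\log n)}$ candidates for $\varphi$. However, they have only polynomially many restrictions to products of $O(\log n/\log\log n)$ factors. We call these restrictions \emph{patches}. The proof has three steps.
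\begin{enumerate}
\item We store cosets in $\Aut(N)$ by stabilizer chains, following Sims \cite{Sims}. It is then easy to select the elements that extend a patch, and to form any union that is known to be a coset (Section~\ref{sec:cosets}).
\item With these two operations, a dynamic program over sets of factors finds the elements of a coset that conjugate a given $g$ to a given $h$ (Section~\ref{sec:elements}).
\item Let $G_v$ be the centralizer in $G$ of $T_1\cdots T_v$. We climb from $G_k=1$ to $G_0=G$, keeping one coset of maps $\varphi$ for each of the at most $2^k$ possible images of $G_v$ in $H$ (Section~\ref{sec:subgroups}).
\end{enumerate}
The key observation is in the last step. Generators of $G_{v-1}$ over $G_v$ can be chosen so that at most $\log k$ of them move $T_v$ to another factor. One patch then determines the images of all these generators modulo the image of $G_v$, and step~2 can deal with them one at a time.

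\medskip\noindent\textbf{Further Related Work.} Dynamic programming over subsets with cosets as entries comes from Luks's hypergraph isomorphism test \cite{Luks}, and our step~2 is a variation on his treatment of \textsc{Coset Intersection}. The closest precedent for step~3 is Wiebking's sequential algorithm for conjugacy of permutation groups in time simply exponential in the degree \cite{Wiebking}. He also works upwards through pointwise stabilizers and passes from a subgroup to its cosets, a step he traces to Kantor and Luks \cite{KL}. He then handles an unordered family of cosets with the canonization framework of Schweitzer and Wiebking \cite{SW}. Our choice of generators avoids such families.

Grochow and Levet \cite{GL} gave an $\mathsf{NC}$ test for the case $k=O(\log n/\log\log n)$, and Levet \cite{Levet} has applied the tools of \cite{GJL} to other classes of groups. Recent accounts \cite{Levet, GKL} quote $\AC^3$ for the class of all Fitting-free groups, and we know of no earlier proof of that bound besides \cite{GJL}.

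\section{Preliminaries}

\subsection{Groups}

Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. Maps act on the right, so $x^{\varphi\psi}=(x^\varphi)^\psi$. For automorphisms $g$ and $\varphi$, we write $g^\varphi=\varphi^{-1}g\varphi$. We call a subset of a group $A$ a \emph{subcoset} if it is empty or is a right coset of some subgroup. Subcosets are closed under intersection. For any action of $A$ and any points $\xi,\eta$, the \emph{transporter} $\{\varphi\in A:\xi^\varphi=\eta\}$ is a subcoset.

The \emph{socle} $\Soc(G)$ is the subgroup generated by the minimal normal subgroups of $G$. We use the following standard facts; see \cite[Section~3.3]{Robinson} for the first two.
\begin{itemize}
\item The socle of a Fitting-free group is a direct product of non-Abelian simple groups, and its centralizer is trivial.
\item The minimal normal subgroups of such a direct product are its simple factors. Hence isomorphisms between such products send factors to factors.
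\item Every finite simple group is generated by two elements \cite{Steinberg, AG}.
\end{itemize}

\begin{lemma}[cf.\ {\cite[\S3]{CH}, \cite[Lemma~3.1]{BCGQ}}]\label{lem:conjugacy}
Let $G,H$ be Fitting-free groups whose socles are identified with the same group $N$. Embed $G$ and $H$ in $\Aut(N)$ by their conjugation actions. Then $G\cong H$ if and only if $G^\varphi=H$ for some $\varphi\in\Aut(N)$.
\end{lemma}

\begin{proof}
The actions are faithful because the socles have trivial centralizers. Conjugate subgroups are isomorphic. Conversely, an isomorphism $G\to H$ restricts to some $\varphi\in\Aut(N)$. If it sends $g$ to $h$, then $x^{g\varphi}=x^{\varphi h}$ for all $x\in N$, so $g^\varphi=h$.
\end{proof}

\subsection{Computational Complexity}

An $\AC$ circuit has \textsf{NOT} gates and unbounded fan-in \textsf{AND} and \textsf{OR} gates. The class $\AC^i$ allows polynomial size and depth $O(\log^i n)$. Uniform means $\mathsf{DLOGTIME}$-uniform.

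We measure depth in \emph{rounds}. A round is a uniform $\AC^0$ update of a memory of $\poly(n)$ bits, which includes the loop counters. Stacking $R$ copies of the update circuit turns an algorithm with $R$ rounds into a uniform $\AC$ circuit of depth $O(R)$; see \cite[Chapter~5]{Immerman}. Maps are stored by their tables of values, and lists are arrays in which blank entries are allowed. In $O(1)$ rounds we can compose, invert, restrict, or compare maps, test membership in a list, or select the first marked entry of a list. Polynomially many independent computations can run side by side. Any logspace computation, such as counting the entries of a list, takes $O(\log n)$ rounds.

\subsection{Computing with Multiplication Tables}

The following routines are standard (cf.\ \cite{Wolf, GL}).

\begin{lemma}\label{lem:basic}
For groups of order $\poly(n)$ given by multiplication tables, each of the following takes $O(\log n)$ rounds.
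\begin{enumerate}[label=(\alph*)]
\item Compute the subgroup generated by a subset.
\item Decide whether an assignment $x_i\mapsto y_i$ extends to an isomorphism $\langle x_1,x_2,\dots\rangle\to\langle y_1,y_2,\dots\rangle$, and if so, compute it.
\item Find the socle of a Fitting-free group, its simple factors, and a generating pair for each factor.
\item Let $N,N'$ be direct products of non-Abelian simple groups, and let $p$ be an isomorphism from a product of factors of $N$ (possibly none) onto a product of factors of $N'$. Decide whether $N\cong N'$, and if so, extend $p$ to an isomorphism $N\to N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add $1$ to the subset $Y$, and replace $Y$ by $YY$ a logarithmic number of times.

(b) Test whether the pairs $(x_i,y_i)$ generate the graph of an injective map in the direct product of the two groups.

(c) The minimal normal subgroups are the minimal members among the normal closures of non-identity elements. Compute them for the group, and then for its socle. In each factor, try all pairs.

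(d) Find all isomorphisms between factors by applying (b) to all images of the generating pairs. Match each remaining factor of $N$ in turn to the first unused isomorphic factor of $N'$. This exhausts both sides exactly when each isomorphism type occurs equally often in both, that is, when $N\cong N'$. Assemble the isomorphism with (b).
\end{proof}

\section{Restricting and merging cosets in parallel}\label{sec:cosets}

In this section, we implement the coset operations on which the algorithm runs. The following notation stays fixed through Section~\ref{sec:subgroups}. Let $N=T_1\times\cdots\times T_k$ be a direct product of non-Abelian simple groups, given by its multiplication table, with $1<|N|\le n$. Let $A=\Aut(N)$. A \emph{subproduct} is one of the $2^k\le n$ groups $N_S=\prod_{i\in S}T_i$, for $S\subseteq[k]$. We compute the factors and subproducts once, by Lemma~\ref{lem:basic}.

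Put $\ell=\log n$ and $r=\lceil \ell/\log \ell\rceil$. Since $60^k\le n$, we have $k\le \ell/2$, and so
\begin{equation}\label{eq:parameters}
k^{2r}\le n^2\ell^2 \qquad\text{and}\qquad 1+\log k\le\log\ell\le 2r.
\end{equation}
Write $N=B_1\times\cdots\times B_t$, where each $B_j$ is a subproduct with at most $r$ factors and $t=\lceil k/r\rceil=O(\log\log n)$. Put $M_j=B_1\cdots B_j$, so that $M_0=1$ and $M_t=N$.

\begin{definition}
A \emph{patch} is an isomorphism between two subproducts that have at most $2r$ factors each.
\end{definition}

In particular, the restriction of any element of $A$ to such a subproduct is a patch.

\begin{definition}[cf.\ \cite{Sims}]
For $P\le A$, let $P_j$ be the pointwise stabilizer of $M_j$ in $P$, so that $P_0=P$ and $P_t=1$. A \emph{Sims table} for a coset $X=P\varphi$ consists of the element $\varphi$ and, for each $j\in[t]$, a set $R_j$ of right coset representatives of $P_j$ in $P_{j-1}$. The Sims table of the empty set is a flag.
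\end{definition}

Two elements of $P_{j-1}$ lie in the same right coset of $P_j$ exactly when they have the same restriction to $B_j$. We therefore store $R_j$ with one slot for each patch with domain $B_j$. By the next lemma, all Sims tables have the same polynomial size.

\begin{lemma}\label{lem:patches}
There are $\poly(n)$ patches. In $O(\log n)$ rounds, we can list them and compute a Sims table for $A$.
\end{lemma}

\begin{proof}
Let $x_i,y_i$ generate $T_i$. Describe a patch by its domain $N_S$, the injection $S\to[k]$ that it induces on factors, and the images of $\prod_{i\in S}x_i$ and $\prod_{i\in S}y_i$. The components of these two images give the image of each $x_i$ and $y_i$, so they determine the patch. By~\eqref{eq:parameters}, there are at most $2^k k^{2r}n^2\le n^5\ell^2$ descriptions. We test in parallel which of them define patches, using Lemma~\ref{lem:basic}(b).

For the Sims table, take $\varphi=1$. To form $R_j$, take each patch with domain $B_j$ whose image meets $M_{j-1}$ trivially, combine it with the identity on $M_{j-1}$, and extend the result to $N$ by Lemma~\ref{lem:basic}(d).
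\end{proof}

From now on the list of patches is available, and subcosets are given and computed as Sims tables.

\begin{proposition}\label{prop:merge}
Let $X_1,\dots,X_s\subseteq A$ be subcosets and let $p_1,\dots,p_s$ be patches, with $s\le\poly(n)$. If
\[
Y=\bigcup_{m=1}^s\{\varphi\in X_m:\varphi\text{ extends }p_m\}
\]
is a subcoset, then we can compute $Y$ in $O(t)$ rounds.
\end{proposition}

Plain unions are included, as $p_m$ may be the patch with trivial domain.

\begin{proof}
We first solve a search problem in $O(t)$ rounds. We are given a coset $X=P\varphi_0$, patches $q_1,\dots,q_j$ with domains $B_1,\dots,B_j$ (where $0\le j\le t$), and one more patch $p$, with domain $D$. We want an element of $X$ that extends all of them, if there is one.

Suppose that the elements of $X$ extending $q_1,\dots,q_{i-1}$ form the coset $P_{i-1}\varphi_{i-1}$. Sorting them by their restriction to $B_i$ splits this coset into the pieces $P_i\rho\varphi_{i-1}$, for $\rho\in R_i$. If no $\rho\varphi_{i-1}$ extends $q_i$, the search fails. Otherwise, let $\varphi_i$ be the one that does. After $j$ steps, it remains to find an extension of $p$ in $P_j\varphi_j$.

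Put $W_t=\{1\}$. For $i=t,\dots,1$, form $W_{i-1}$ by keeping, for each patch with domain $D$, the first element of $W_iR_i$ that extends it, if any. We have $P_{i-1}=P_iR_i$, and $(\alpha\rho)|_D$ depends only on $\alpha|_D$ and $\rho$. So, by induction, $W_i$ is a subset of $P_i$ with the same restrictions to $D$ as $P_i$. It thus suffices to look for an extension of $p$ in the list $W_j\varphi_j$.

Running this search on all pairs $(X_m,p_m)$ at once, we can find an element of $Y$ that extends given $q_1,\dots,q_j$, if there is one. With $j=0$, we either learn that $Y$ is empty or find some $\psi\in Y$. In the latter case, write $Y=Q\psi$. For all $j\in[t]$ and all patches $q$ with domain $B_j$ in parallel, search for $\eta\in Y$ extending $\psi|_{B_1},\dots,\psi|_{B_{j-1}},q$. For each $j$, the elements found lie in $Q_{j-1}\psi$ and realize every restriction of this coset to $B_j$ exactly once. Hence the elements $\eta\psi^{-1}$ represent the right cosets of $Q_j$ in $Q_{j-1}$. Together with $\psi$, they form a Sims table for $Y$.
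\end{proof}

\section{Conjugacy of elements in parallel}\label{sec:elements}

We next impose a single equation $g^\varphi=h$ on a coset, enforcing it on $B_1,\dots,B_t$ in turn.

\begin{proposition}\label{prop:element}
Given a subcoset $X\subseteq A$ and $g,h\in A$, we can compute the subcoset $\{\varphi\in X:g^\varphi=h\}$ in $O(t^2)$ rounds.
\end{proposition}

\begin{proof}
For $0\le j\le t$ and each subproduct $L$, let
\[
Y_j(L)=\{\varphi\in X: M_j^\varphi=L,\text{ and }x^{g\varphi}=x^{\varphi h}\text{ for all }x\in M_j\}.
\]
This is a subcoset, being the intersection of $X$ with the transporter from $\{(x,x^g):x\in M_j\}$ to $\{(y,y^h):y\in L\}$. We have $Y_0(1)=X$, and $Y_0(L)=\emptyset$ for $L\ne1$. The desired set is $Y_t(N)$.

The homomorphisms $g\varphi$ and $\varphi h$ agree on $M_j$ exactly when they agree on $M_{j-1}$ and on $B_j$. Whether they agree on $B_j$ depends only on the restriction of $\varphi$ to $B_jB_j^g$, a subproduct with at most $2r$ factors. Therefore
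\[
Y_j(L)=\bigcup_{(L',p)}\{\varphi\in Y_{j-1}(L'):\varphi\text{ extends }p\},
\]
where the union is over subproducts $L'$ and patches $p$ with domain $B_jB_j^g$ such that $L'B_j^p=L$ and $x^{gp}=x^{ph}$ for all $x\in B_j$. For each $j$ in turn, Proposition~\ref{prop:merge} computes these unions for all $L$ at once in $O(t)$ rounds.
\end{proof}

\section{Conjugacy of subgroups in parallel}\label{sec:subgroups}

We now pass from single elements to subgroups.

\begin{theorem}\label{thm:subgroups}
Let $G,H\le A$ have order at most $n$ and be given by lists of their elements. We can compute the subcoset $\{\varphi\in A:G^\varphi=H\}$ in $O(t^2\log n)$ rounds.
\end{theorem}

\begin{proof}
For $0\le v\le k$, let $G_v$ be the pointwise stabilizer of $T_1\cdots T_v$ in $G$. For $S\subseteq[k]$, let $H_S$ be the pointwise stabilizer of $N_S$ in $H$. We find all of these groups and their orders in $O(\log n)$ rounds. We will compute the transporters
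\[
Z_v(S)=\{\varphi\in A:G_v^\varphi=H_S\}
\]
for $v=k,\dots,0$, treating all $S$ in parallel. As $G_k=1$, the set $Z_k(S)$ is $A$ if $H_S=1$ and is empty otherwise, so Lemma~\ref{lem:patches} provides it. The desired set is $Z_0(\emptyset)$.

\medskip\noindent\textbf{Step 1: Generators.} Fix $v\in[k]$, and let $K=\{g\in G_{v-1}:T_v^g=T_v\}$. Then $G_v\le K\le G_{v-1}$ and $|G_{v-1}:K|\le k$. Order the elements of $G_{v-1}$ so that those of $G_v$ come first and the rest of $K$ comes next. Let $g_1,\dots,g_d$ be those elements outside $G_v$ that do not lie in the subgroup generated by their predecessors. By Lemma~\ref{lem:basic}(a), we can find them in advance, for all $v$ at once, in $O(\log n)$ rounds.

We have $G_{v-1}=\langle G_v,g_1,\dots,g_d\rangle$. Each $g_i$ at least doubles the subgroup generated so far. Hence $d\le\log|G_{v-1}:G_v|$, and at most $\log k$ of the $g_i$ lie outside $K$. By~\eqref{eq:parameters}, the subproduct
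\[
D=T_v\,T_v^{g_1}\cdots T_v^{g_d}
\]
has at most $1+\log k\le 2r$ factors.

\medskip\noindent\textbf{Step 2: The recurrence.} Fix $S$. If $|H_S|\ne|G_{v-1}|$, then $Z_{v-1}(S)$ is empty, so assume that the orders agree. For each patch $p$ with domain $D$, define $w$ by $T_v^p=T_w$, and for $0\le i\le d$ put
\[
X_i(p)=\{\varphi\in Z_v(S\cup\{w\}):\varphi\text{ extends }p,\text{ and }g_1^\varphi,\dots,g_i^\varphi\in H_S\}.
\]
We claim that
\begin{equation}\label{eq:recurrence}
Z_{v-1}(S)=\bigcup_p X_d(p).
\end{equation}
Any $\varphi\in X_d(p)$ conjugates $G_v$ and every $g_i$ into $H_S$. So $G_{v-1}^\varphi\le H_S$, with equality because the orders agree. Conversely, suppose that $G_{v-1}^\varphi=H_S$, and let $p=\varphi|_D$. Then $\varphi$ conjugates the pointwise stabilizer of $T_v$ in $G_{v-1}$ to that of $T_w$ in $H_S$. That is, $G_v^\varphi=H_{S\cup\{w\}}$, and so $\varphi\in X_d(p)$.

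\medskip\noindent\textbf{Step 3: Each $X_i(p)$ is a subcoset.} This holds for $i=0$, since the extensions of $p$ in $A$ form a subcoset. Let $i\ge1$. We may assume that $X_i(p)$ contains some $\psi$. Put $h=g_i^\psi\in H_S$, and consider any $\varphi\in X_{i-1}(p)$.

For $x\in T_v$, both $x$ and $x^{g_i}$ lie in $D$. As $\varphi$ and $\psi$ extend $p$, both $g_i^\varphi$ and $h$ send $x^p$ to $(x^{g_i})^p$. Thus $g_i^\varphi h^{-1}$ fixes $T_w$ pointwise. Using this and then $G_v^\varphi=H_{S\cup\{w\}}$, we get
\[
g_i^\varphi\in H_S
\iff g_i^\varphi\in H_{S\cup\{w\}}\,h
\iff (G_v\,g_i)^\varphi=H_{S\cup\{w\}}\,h.
\]
So $X_i(p)$ is the intersection of $X_{i-1}(p)$ with a transporter, and is a subcoset by induction.

\medskip\noindent\textbf{Calculating the depth.} We treat all $S$ and $p$ in parallel. Proposition~\ref{prop:merge} gives $X_0(p)$. For $i=1,\dots,d$ in turn, we compute
\[
X_i(p)=\bigcup_{h\in H_S}\{\varphi\in X_{i-1}(p):g_i^\varphi=h\}.
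\]
Proposition~\ref{prop:element} gives all the terms at once, and by Step~3, Proposition~\ref{prop:merge} gives their union. One more use of Proposition~\ref{prop:merge} evaluates~\eqref{eq:recurrence}. Passing from $v$ to $v-1$ therefore takes $O((1+d)t^2)$ rounds. The total is $O(t^2\log n)$, because
\[
\sum_{v=1}^k\bigl(1+\log|G_{v-1}:G_v|\bigr)=k+\log|G|\le2\log n.
\]
At any time we run polynomially many calls to the two propositions, on Sims tables of a fixed polynomial size. Hence the memory stays polynomial.
\end{proof}

\section{Fitting-free group isomorphism in parallel}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial, so let $n>1$. A group has a non-trivial Abelian normal subgroup exactly when some $x\ne1$ commutes with all of its conjugates. As in \cite[Section~7]{GJL}, this lets us test in $O(1)$ rounds whether $G$ and $H$ are Fitting-free. Suppose that both are.

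By Lemma~\ref{lem:basic}(c) and (d), we compute the two socles and test them for isomorphism in $O(\log n)$ rounds. If they are not isomorphic, neither are $G$ and $H$. Otherwise, we use the isomorphism found to identify both with $N=\Soc(G)$, and we list $G$ and $H$ as subgroups of $\Aut(N)$ in $O(1)$ rounds. By Lemma~\ref{lem:conjugacy}, $G\cong H$ if and only if the subcoset computed by Theorem~\ref{thm:subgroups} is non-empty. Since $t=O(\log\log n)$, the whole algorithm takes $O(\log n\cdot(\log\log n)^2)$ rounds.
\end{proof}

\section{Conclusion}

We have shown that isomorphism of Fitting-free groups, given by multiplication tables, is in uniform $\AC^2$, using only two operations on cosets: restriction by a patch, and union. Our algorithm stores polynomially many Sims tables at each stage, so it does not answer the following question.

\begin{question}[Grochow, Johnson, and Levet \cite{GJL}]
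Is there a logspace isomorphism test for Fitting-free groups in the multiplication table model?
\end{question}

\end{document}
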